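# Finite-energy weak solutions of Moffatt's magnetic relaxation equations at and below the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan constructed global weak solutions of the magnetic relaxation equations for $L^2$ data when $\gamma>d/2+1$, and for $L^{2+\varepsilon}$ data when $\gamma=d/2+1$. At $\gamma=d/2+1$ we prove existence with energy equality for all $L^2$ data, and uniqueness for $L^2\log L$ data. For $d\ge3$ we go below this exponent. When $\gamma=0$, every $L^2$ datum has a global weak solution satisfying the energy inequality. When $\gamma\le(d-1)/2$, every $L^2$ datum has a global weak solution satisfying it up to an arbitrarily small error. When $\gamma<(d+1)/2$, a dense set of data have infinitely many global weak solutions satisfying it exactly.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with $\gamma\ge0$, consider
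$$\partial_tB+\operatorname{div}(B\otimes u-u\otimes B)=0,\qquad(-\Delta)^\gamma u=\mathbb P\operatorname{div}(B\otimes B),\qquad\operatorname{div}B=\operatorname{div}u=0.\tag{1}$$
Here $\mathbb P$ is the Leray projector, $u$ has zero mean, and $(\operatorname{div}A)_i=\partial_jA_{ij}$. Let $\mathcal H$ be the space of divergence-free $L^2$ fields. We write $\|\cdot\|_\gamma$ and $\langle\cdot,\cdot\rangle_\gamma$ for the $\dot H^\gamma$ norm and product, and put $\gamma_c=d/2+1$.

A *weak solution* with datum $B_0\in\mathcal H$ is a distributional solution of (1) with $B\in C_w([0,\infty);\mathcal H)$, $B(0)=B_0$ and $u\in L^2_{\rm loc}([0,\infty);H^\gamma)$. All weak solutions are thus global. Set
$$\mathcal E(t)=\|B(t)\|_2^2+2\int_0^t\|u\|_\gamma^2\,ds,\qquad E_0=\|B_0\|_2^2.$$
A weak solution is *admissible* if $\mathcal E(t)\le E_0$ for all $t$. Admissible solutions are the weak solutions of [T, Definition 1.1].

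### Previous results

Beekie, Friedlander and Vicol [BFV] proved global well-posedness for smooth data when $\gamma>\gamma_c$. Bae, Kwon and Shin [BKS] (for $H^1$ data, $d=2,3$) and Tan [T] extended this to $\gamma=\gamma_c$.

Question Q4 of [BFV] asks whether weak solutions exist, and whether the energy inequality can fail for $d/4+1/2<\gamma\le\gamma_c$. The best results I know of are Tan's [T, Theorems 1.2 and 1.4]. He proves existence, energy equality, and uniqueness in a class with Lipschitz velocity, in two cases:

- $\gamma>\gamma_c$ and $B_0\in L^2$;
- $\gamma=\gamma_c$ and $B_0\in L^{2+\varepsilon}$.

Below $\gamma_c$, the only global result for general data that I know of is Brenier's [Br]. It concerns $d=2$, $\gamma=0$ and the weaker notion of dissipative solution.

### New results

Let $|x|$ be the distance to $0$ in $\mathbb T^d$, and let $G(x)=\log(2\sqrt d/|x|)\ge1$.

**Theorem 1 (critical exponent).** Let $d\ge2$, $\gamma=\gamma_c$ and $B_0\in\mathcal H$.

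(a) There is a weak solution with $B\in C([0,\infty);L^2)$ and $\mathcal E(t)=E_0$ for all $t$.

(b) Suppose $G*|B_0|^2\in L^\infty$, which holds if $\int|B_0|^2\log(2+|B_0|)<\infty$. Then this solution satisfies
$$\|\nabla u(t)\|_\infty\le C_de^{C_dE_0t}\,\|G*|B_0|^2\|_\infty,$$
and it is the only weak solution with $u\in L^1_{\rm loc}([0,\infty);W^{1,\infty})$.

**Theorem 2 (below the critical exponent).** Let $d\ge3$ and $B_0\in\mathcal H\setminus\{0\}$. Assume one of the following:

(i) $0\le\gamma\le(d-1)/2$;

(ii) $0\le\gamma<(d+1)/2$ and $B_0\ne0$ almost everywhere.

Then for every $\varepsilon>0$ there are infinitely many weak solutions with $B\in C([0,\infty);L^2)$ and
$$E_0<\sup_t\mathcal E(t)\le E_0+\varepsilon.$$

**Corollary 3.** Let $d\ge3$ and $0\le\gamma<(d+1)/2$. For a dense set of data in $\mathcal H$ there are infinitely many admissible weak solutions with $B\in C([0,\infty);L^2)$.

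**Theorem 4 (Darcy law).** Let $d\ge3$ and $\gamma=0$. Every $B_0\in\mathcal H$ has an admissible weak solution.

For $d=3$, Tan's theorem for $L^2$ data needs $\gamma>5/2$. Theorem 2 covers every nonzero datum for $0\le\gamma\le1$, including the Stokes law $\gamma=1$. It also shows that uniqueness and the energy inequality can fail for every $\gamma<2$, even for smooth data.

Three questions are not settled here:

- existence for general data when $d=2$ and $\gamma<2$, or when $(d+1)/2\le\gamma<\gamma_c$;
- exact admissibility for every datum when $0<\gamma<\gamma_c$;
- uniqueness at $\gamma_c$ for arbitrary $L^2$ data.

### Methods and credit

Theorem 1 rests on a pointwise differential inequality for the logarithmic potential $G*|B|^2$.

Theorem 2 uses convex integration in the tradition of De Lellis and Székelyhidi [DS], with concentrated pipes as in [DaS, BV]. Together with Corollary 3, it parallels the results of [W, SW] for the Euler equations. The idea of perturbing a field by volume-preserving diffeomorphisms is taken from [EPP]. The new device is exponential stretching inside a thin tube, which creates a pipe of finite energy with a velocity that is small in $H^\gamma$.

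Theorem 4 combines the restart-and-average idea of Demmel and Wiedemann [DW] with intermittent shear flows as in [BBV].

Throughout, $\Psi_*B=(\nabla\Psi\,B)\circ\Psi^{-1}$ for a volume-preserving diffeomorphism $\Psi$.

## 2. The critical exponent

In this section $\gamma=\gamma_c$. We write $Q_r(x)$ for balls in $\mathbb T^d$ and $\sigma^\circ$ for the trace-free part of a matrix. We use [T, Proposition 1.3]: smooth data have global smooth solutions, and these satisfy $\mathcal E\equiv E_0$.

**Lemma 2.1.** Let $\sigma\in L^1$ be symmetric and $u=(-\Delta)^{-\gamma}\mathbb P\operatorname{div}\sigma$. Then $\nabla u=K*\sigma$, where for some $c_0>0$
$$K(x)\sigma=-c_0G(x)\sigma^\circ+O(|\sigma|),\qquad|\nabla K(x)|\le C/|x|.\tag{2}$$
Moreover $|u(x)-u(y)|\le C\|\sigma\|_1|x-y|\,G(x-y)$.

*Proof.* The symbol of $K$ is $-|\xi|^{-d}m(\omega)$, where $\omega=\xi/|\xi|$ and
$$m(\omega)\sigma=\big(\sigma\omega-(\omega\cdot\sigma\omega)\omega\big)\otimes\omega.$$
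The spherical mean of $m(\omega)\sigma$ is
$$\frac\sigma d-\frac{(\operatorname{tr}\sigma)I+2\sigma}{d(d+2)}=\frac{\sigma^\circ}{d+2}.$$
Let $\psi\ge0$ be a radial Littlewood–Paley cutoff and let $k$ be the inverse Fourier transform of $\psi|\xi|^{-d}m$. Then $k$ is a Schwartz function, and $k(0)\sigma$ is a positive multiple of $\sigma^\circ$. By Poisson summation,
$$K(x)=-\sum_{j\ge0}\sum_{n\in\mathbb Z^d}k(2^j(x+n)),\qquad x\in[-\tfrac12,\tfrac12]^d.$$
For $n=0$ and $2^j|x|\le1$ the summand is $k(0)+O(2^j|x|)$. The other terms sum to $O(1)$. This gives the first part of (2), and termwise differentiation gives the second.

The last assertion holds because the mean of any translate of $G$ over a shortest segment from $x$ to $y$ is at most $CG(x-y)$. ∎

For a bounded matrix field $\tau$ and $0<\epsilon\le1/4$, define
$$\mathcal D_\epsilon(z)=\int_0^\epsilon\frac1{|Q_r|}\Big|\int_{Q_r(z)}\tau\Big|^2\frac{dr}r,\qquad\mathcal D=\mathcal D_{1/4}.$$

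**Lemma 2.2.** At every point,
$$\Big|\,2G*(\tau:G*\tau)-|G*\tau|^2-2G*\mathcal D\,\Big|\le C\|\tau\|_1\,G*|\tau|.$$

*Proof.* By translation it suffices to work at $0$. Put $a=G(x)$, $b=G(y)$ and $g=G(x-y)$. The expression inside the absolute value equals
$$\iint\big[(a+b)g-ab-2N\big]\,\tau(x):\tau(y)\,dx\,dy,\qquad N=\int_0^{1/4}\frac1{|Q_r|}\int_{Q_r(x)\cap Q_r(y)}G\;\frac{dr}r.$$
We show that the bracket is $O(a+b)$. By symmetry assume $|y|\le|x|$. Then $a\le b$ and $h:=|x-y|\le2|x|$.

The intersection is empty for $r\le h/2$. For $r>h/2$, the set $Q_r(x)\setminus Q_r(y)$ has measure $O(h/r)|Q_r|$. The mean of $G^2$ over any ball $Q_r(x)$ is $O(a^2)$. By Cauchy–Schwarz, replacing the intersection by $Q_r(x)$ for $r>h/2$ therefore changes $N$ by at most
$$Ca\int_{h/2}^\infty(h/r)^{1/2}\frac{dr}r=O(a).$$

The mean of $G$ over $Q_r(x)$ is $a+O(r/|x|)$ for $r\le|x|$, and $\log(2\sqrt d/r)+O(1)$ for $r\ge|x|$. Integrating in $r$ gives
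$$N=a(g-a)+\tfrac12a^2+O(a).$$
So the bracket equals $(b-a)(g-a)+O(a)$.

If $h\ge|x|/2$, then $|g-a|\le\log2$. Otherwise $b-a\le2h/|x|$ and $g-a=\log(|x|/h)$, so their product is bounded. ∎

### A priori estimates

Let $(B,u)$ be a smooth solution with flow $X_t$. Put
$$\rho=|B|^2,\qquad\tau=(B\otimes B)^\circ,\qquad\Phi=G*\rho,\qquad\Phi_0=\Phi(0,\cdot).$$
Then $E:=\|B(t)\|_2^2\le\min(E_0,\Phi)$. Lemma 2.1 gives
$$\nabla u=-c_0G*\tau+O(E),\qquad(\partial_t+u\cdot\nabla)\rho=-2c_0\,\tau:G*\tau+O(E\rho),$$
and
$$\Big|\frac d{dt}G(X_ty-X_ty')\Big|\le CE\,G(X_ty-X_ty').\tag{3}$$
Differentiate the identity
$$\Phi(t,X_ty)=\int G(X_ty-X_ty')\,\rho(t,X_ty')\,dy'$$
and apply Lemma 2.2. Since $|\nabla u|^2\le C|G*\tau|^2+CE\Phi$, we obtain the key inequality
$$(\partial_t+u\cdot\nabla)\Phi+c\,\big(|\nabla u|^2+G*\mathcal D\big)\le CE_0\Phi,\tag{4}$$
where $c,C>0$ depend only on $d$.

Fix $T<\infty$. Constants may now also depend on $T$ and on an upper bound for $E_0$. By (3), for $t\le T$,
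$$C^{-1}G(y-y')\le G(X_ty-X_ty')\le C\,G(y-y').\tag{5}$$
Define
$$\alpha_t(y)=\rho(t,X_ty)+\int_0^t\mathcal D(s,X_sy)\,ds.$$
Integrating (4) along trajectories and using (5), we get
$$\Phi(t,X_ty)+\int_0^T|\nabla u(s,X_sy)|^2ds+G*\alpha_t(y)\le C\Phi_0(y).\tag{6}$$

For $\lambda>0$ let $A_\lambda=\{\Phi_0>2\lambda\|G\|_1\}$ and $\beta_\lambda=(|B_0|^2-\lambda)_+$. We claim that
$$\int_{A_\lambda}\alpha_t\le C\|\beta_\lambda\|_1.\tag{7}$$
Indeed, on $A_\lambda$ we have $\Phi_0\le2G*\beta_\lambda$, and hence $G*\alpha_t\le C\,G*\beta_\lambda$. Now
$$G*f(y)=\int_0^{2\sqrt d}\Big(\int_{Q_r(y)}f\Big)\frac{dr}r.$$
So each $y\in A_\lambda$ is the centre of a ball $Q$ with $\int_Q\alpha_t\le C\int_Q\beta_\lambda$. Besicovitch's covering theorem gives (7).

### Proof of Theorem 1(a)

We may assume $B_0\neq0$. Let $(B_n,u_n,X_n)$ be the smooth solutions and flows whose data are mollifications of $B_0$. The estimates above are uniform in $n$, and $\|\beta_\lambda\|_1\to0$ as $\lambda\to\infty$, uniformly in $n$. We drop the index when stating uniform bounds.

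*Equi-integrability.* By (6),
$$V(y):=\int_0^T|\nabla u(s,X_sy)|\,ds\le C\sqrt{\Phi_0(y)}.$$
Outside $A_\lambda$ we therefore have $\rho(t,X_ty)\le e^{C\sqrt\lambda}\rho(0,y)$. Together with (7), this shows that the family $\{|B_n(t)|^2:n\ge1,\ t\le T\}$ is equi-integrable.

*Convergence of $B_n$.* Jensen's inequality gives $\int e^{\Phi_0/E_0}\le\int e^G<\infty$. Hence $e^V$ is bounded in every $L^p$ with $p<\infty$. By (2), $\nabla u$ is bounded in $L^\infty_tL^2_x$ and $\nabla^2u$ is bounded in $L^\infty_tL^{3/2}_x$. Also
$$|\nabla X_t|\le Ce^V,\qquad|\nabla^2X_t|\le Ce^{3V}\int_0^T|\nabla^2u|\circ X_s\,ds.$$
So $\nabla X_n$ is bounded in $L^\infty_tW^{1,1}_x$ and $\partial_t\nabla X_n$ is bounded in $L^\infty_tL^1_x$. Along a subsequence, $\nabla X_n$ converges in $C_tL^1_x$.

By Vitali's theorem, $B_n\circ X_n=\nabla X_n\,B_n(0)$ then converges in $C_tL^2_x$. By (5) and the boundedness of $u_n$, the measure-preserving maps $X_n^{-1}$ are equicontinuous in $(t,x)$. We may assume that they converge uniformly.

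It follows that $B_n\to B$ in $C([0,T];L^2)$. Since $K\in L^2$, also $u_n\to u$ in $C([0,T];H^1)$. A diagonal argument in $T$ gives a weak solution.

*Energy equality.* It suffices to show that $u_n\to u$ in $L^2(0,T;H^\gamma)$. For $r|\xi|\le1$ we have $|\widehat{1_{Q_r}}(\xi)|\ge|Q_r|/2$. So Plancherel's theorem gives
$$\sum_{|\xi|>1/\epsilon}|\xi|^{2\gamma}|\hat u|^2\le\sum_{|\xi|>1/\epsilon}|\xi|^{-d}|\hat\tau|^2\le C\int\mathcal D_\epsilon.$$
We show that $\int_0^T\!\int\mathcal D_\epsilon\to0$ as $\epsilon\to0$, uniformly in $n$.

By (7), the sets $X_t(A_\lambda)$ contribute at most $C\|\beta_\lambda\|_1$. On the closed complement $F_t$ we have $\Phi\le C\lambda$, and
$$\int_{F_t}\mathcal D_\epsilon\le\int\rho\,q,\qquad q(x):=\int_{\{\operatorname{dist}(x,F_t)<r<\epsilon\}}\Big(\int_{Q_{2r}(x)}\rho\Big)\frac{dr}r.$$
Let $x'\in F_t$ be nearest to $x$. Then $Q_{2r}(x)\subset Q_{3r}(x')$ in this integral, so $q(x)\le\Phi(t,x')\le C\lambda$. Also $\|q\|_1\le C\epsilon^d$.

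For fixed $\lambda$, equi-integrability of $\rho$ now gives $\int\rho q\to0$ uniformly as $\epsilon\to0$. Letting $\lambda\to\infty$ finishes the proof. ∎

### Proof of Theorem 1(b)

The inequality $ab\le e^a+b\log_+b$ shows that $L^2\log L$ data have $G*|B_0|^2\in L^\infty$. Mollifying $B_0$ does not increase this norm. Since $|\nabla u|\le C\Phi$, the Lipschitz bound follows from (4) and passes to the limit.

Consider two weak solutions with $u_i\in L^1(0,T;W^{1,\infty})$. Their flows $X_i$ are bi-Lipschitz. Put $F_i=\nabla X_i$ and $A_i=\nabla u_i\circ X_i$, so that $\partial_tF_i=A_iF_i$. Testing the induction equation with the Lipschitz functions $\psi(t,X_i^{-1}x)$ shows that $b_i=B_i\circ X_i$ solves $\partial_tb_i=A_ib_i$. Hence $b_i=F_iB_0$, and
$$A_i(y)=\int K(X_iy-X_iy')\,(F_iB_0\otimes F_iB_0)(y')\,dy'.$$
By (2), $|K(p)-K(q)|\le C|p-q|/\min(|p|,|q|)$. The two kernels therefore differ by at most $C\|F_1-F_2\|_\infty$, and each is bounded by $CG(y-y')$. Thus
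$$\|A_1-A_2\|_\infty\le C\,\|G*|B_0|^2\|_\infty\,\|F_1-F_2\|_\infty.$$
Gronwall's lemma gives $F_1=F_2$. The velocities have zero mean, so $X_1=X_2$. ∎

## 3. Approximate solutions

In this section $\gamma\ge0$ is arbitrary. Let $\mathcal V$ be the space of smooth, divergence-free, mean-zero fields, and let $\nabla^s$ be the symmetric gradient. For a linear functional $F$ on $\mathcal V$, put
$$[F]=\sup\{F(\varphi):\varphi\in\mathcal V,\ \|\nabla^s\varphi\|_\infty\le1\}.$$
By the inequalities of Korn and Morrey,
$$\|\varphi\|_{C^{1/2}}\le C\|\nabla^s\varphi\|_\infty.\tag{8}$$
A symmetric field $\Sigma\in L^1$ acts by $\varphi\mapsto\int\Sigma:\nabla\varphi$, and $[\Sigma]\le\|\Sigma\|_1$. Define the *residual*
$$\mathcal R(B,u)(\varphi)=\int B\otimes B:\nabla\varphi+\langle u,\varphi\rangle_\gamma.$$
It is represented by $B\otimes B+2(-\Delta)^{\gamma-1}\nabla^su$. The second equation of (1) says that $\mathcal R=0$.

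A *motion* is a family $(X_t)_{t>0}$ of smooth volume-preserving diffeomorphisms isotopic to the identity, with $\partial_tX=u\circ X$ and $u\in C((0,\infty);\mathcal V)$. We associate to it the field $B(t)=(X_t)_*B_0$. Then $B\in C((0,\infty);\mathcal H)$, the first equation of (1) holds, and
$$\frac d{dt}\|B\|_2^2=2\int B\otimes B:\nabla u.$$

**Proposition 3.1.** For $B_0\in\mathcal H$ and $\delta>0$ there is a motion with $[\mathcal R(t)]<2\delta$ and $\mathcal E(t)\le E_0+3\delta$ for all $t>0$. Moreover $B(t)\to B_0$ in $L^2$ and $[\mathcal R(t)]\to0$ as $t\downarrow0$.

*Proof.* *A feedback law.* For each $(t,B)\in[0,\infty)\times\mathcal H$ there is $v\in\mathcal V$ with
$$[\mathcal R(B,v)]<2\delta,\qquad\|v\|_\gamma^2+\int B\otimes B:\nabla^sv+\delta\|\nabla^sv\|_\infty<\delta e^{-t}.\tag{9}$$
To find it, minimize
$$\tfrac12\|v\|_\gamma^2+\int B\otimes B:\nabla^sv+\delta\|\nabla^sv\|_\infty$$
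over divergence-free, mean-zero $v\in H^\gamma$ with $\nabla^sv\in L^\infty$. The functional is coercive, because $B\otimes B$ is a smooth field plus a field of $L^1$ norm at most $\delta/2$. So a minimizer exists.

Varying the minimizer in directions $\varphi\in\mathcal V$ gives $[\mathcal R]\le\delta$. Scaling it shows that the left side of the second inequality in (9) vanishes. A sufficiently fine mollification of the minimizer therefore satisfies (9).

The conditions (9) are convex in $v$ and open in $(t,B)$. A locally finite continuous partition of unity gives a map $U(t,B)=\sum_i\theta_i(t,B)v_i$ that satisfies (9) everywhere.

The equation $u(t)=U(t,B(t))$ is locally solvable from any state. Indeed, only finitely many $v_i$ occur nearby. For a continuous curve $c(t)$ of convex weights, let $B^c$ be the field transported by $\sum c_iv_i$. On a short time interval, the map $c\mapsto(\theta_i(t,B^c(t)))_i$ is continuous and has equicontinuous range. Schauder's theorem gives a fixed point.

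*The initial layer.* Let
$$v^0(t)=e^{\Delta/\log(2+1/t)}(-\Delta)^{-\gamma}\mathbb P\operatorname{div}(B_0\otimes B_0).$$
Each $C^k$ norm of $v^0$ is bounded by a power of $\log(2+1/t)$, and $[\mathcal R(B_0,v^0(t))]\to0$ as $t\downarrow0$.

Start from $X_0=\mathrm{id}$ with $u=\vartheta v^0+(1-\vartheta)U(t,B)$. Here $\vartheta(t)\in[0,1]$ is continuous, equals $1$ on $[0,t_0/2]$, and vanishes for $t\ge t_0$. This equation is solved in the same way.

While $(t,B)$ stays near $(0,B_0)$, the norms $\|u\|_{C^k}$ have square-integrable bounds independent of $t_0$. So for small $t_0$, $B$ stays as close to $B_0$ as we wish on $(0,t_0]$. By convexity of $[\mathcal R]$ in $u$, all the assertions hold on $(0,t_0]$, with $\mathcal E\le E_0+\delta$.

*Continuation.* For $t\ge t_0$, (9) gives
$$\mathcal E'+2\delta\|\nabla^su\|_\infty\le2\delta e^{-t}.$$
This proves the energy bound.

Suppose a maximal solution ends at $T<\infty$. Then $\int^T\|\nabla^su\|_\infty\,dt<\infty$. So the maps $X_t$ are uniformly bi-Lipschitz, and by (8) they converge uniformly as $t\uparrow T$. Also $\|\partial_t\nabla X\|_2\le C\|\nabla^su\|_2$, so $\nabla X_t$ converges boundedly in $L^2$. Hence $B(t)$ converges in $L^2$, and $u=U(t,B)$ converges in $C^\infty$. The solution then extends past $T$, a contradiction. ∎

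## 4. Magnetic strings

For a segment $L=[p,q]$ of length $0<|L|\le1/2$ and direction $\mathbf e_L$, put
$$\Sigma_L(\varphi)=\mathbf e_L\cdot\frac{\varphi(q)-\varphi(p)}{|L|}.$$
By (8), $\Sigma_L$ depends continuously on $L$ in the norm $[\cdot]$.

**Lemma 4.1.** For symmetric $\Sigma\in L^1$ and $\eta>0$ there are finitely many segments $L_k$ and numbers $m_k\ge0$ with
$$\sum m_k\le C_d[\Sigma],\qquad\Big[\Sigma-\sum m_k\Sigma_{L_k}\Big]<\eta.$$

*Proof.* By Hahn–Banach, the functional $\Sigma$ is represented by a symmetric matrix measure of mass $[\Sigma]$. Mollifying both representatives, we may assume that $\Sigma$ is smooth, with $L^1$ norm at most the original value of $[\Sigma]$.

Let $\mathbf e_i$ run over the coordinate vectors and their normalized pairwise sums and differences. The matrices $\mathbf e_i\otimes\mathbf e_i$ span the symmetric matrices, and their sum is a multiple of $I$. Scalar functions times $I$ act trivially. So $\Sigma$ acts as $\sum c_i\,\mathbf e_i\otimes\mathbf e_i$, with continuous $c_i\ge0$ and $\sum\|c_i\|_1\le C_d\|\Sigma\|_1$.

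Finally, $c\,\mathbf e\otimes\mathbf e$ is the limit of $\int c(x)\Sigma_{[x,x+\ell\mathbf e]}\,dx$ as $\ell\to0$. The Riemann sums of this integral converge in $[\cdot]$. ∎

For the rest of this section, $d\ge3$ and $\gamma<(d+1)/2$. Put $n=d-1\geq2$ and $s=\max(2\gamma-1,0)$. Fix $p_0>1$ so close to $1$ that $s<1+n/p_0$. If $\gamma\le n/2$, require also that $s<n/p_0$. Using Bessel potential spaces, set
$$\|v\|_\star=\|v\|_{H^\gamma}+\|v\|_{H^{s,p_0}}.$$
By the Mikhlin multiplier theorem,
$$[\langle v,\cdot\rangle_\gamma]\le2\|(-\Delta)^{\gamma-1}\nabla^sv\|_1\le C\|v\|_\star.\tag{10}$$

An *$\eta$-string along* $L=[p,q]$ is a field $W=f\mathbf e$ with the following properties: $\mathbf e$ is a constant unit vector, $|\mathbf e-\mathbf e_L|\le\eta$, $\|f\|_2=1$, and
$$\Big|\int f^2\,\partial_{\mathbf e}g-\frac{g(q)-g(p)}{|L|}\Big|\le\eta\,\|g\|_{C^{1/2}}\quad\text{for all }g\in C^1.\tag{11}$$

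**Lemma 4.2.** Let $B\in\mathcal H$, and let $L$ be a segment in a connected open set $\Omega$. Assume that $B\ne0$ a.e., or that $\gamma\le n/2$ and $B\not\equiv0$ on $\Omega$. Given $M,\eta>0$, there are an $\eta$-string $W$ along $L$ and smooth isotopies $(P_\theta)_{0\le\theta\le1}$ and $(S_a)_{0\le a\le M}$, starting at the identity, such that:

(a) their velocities lie in $\mathcal V$, have norm $\|\cdot\|_\star\le\eta$, and are supported in one compact subset of $\Omega$ of measure at most $\eta$;

(b) $\|(P_\theta)_*B-B\|_2\le\eta$ and $\|(S_a\circ P_1)_*B-B-aW\|_2\le\eta$ for all $\theta$ and $a$.

*Proof.* Let $D_r$ be the ball of radius $r$ about $0$ in $\mathbb R^n$. Fix a small $\kappa>0$, depending only on $d$, $M$ and $\eta$.

**Step 1: bringing field to $L$.** We first replace $B$ by a field $B'$ whose zero set has relative measure less than $\kappa$ in some thin cylinder. The axis of this cylinder can be taken as close to $L$ as we wish. If $B\ne0$ a.e., take $B'=B$.

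Otherwise $\gamma\le n/2$. Choose a density point of $\{B\ne0\}$ in $\Omega\setminus L$. By the theorems of Fubini and Lebesgue, there is a segment $L_0\subset\Omega\setminus L$ near it such that $\{B=0\}$ has relative measure less than $\kappa$ in all sufficiently thin round cylinders with axis $L_0$.

Since $d\ge3$, there is a smooth embedded loop $\Gamma:\mathbb T\to\Omega$, contractible in $\mathbb T^d$, that traverses $L_0$ on $[0,\frac14]$ and $L$ on $[\frac12,\frac34]$ at constant speeds. Choose an orthonormal normal frame $\mathbf n_i(z)$ that is constant on each of these two intervals. The map
$$(z,y)\mapsto\Gamma(z)+|\Gamma'(z)|^{-1/n}\sum_iy_i\mathbf n_i(z)$$
has Jacobian $J=1$ over the two intervals. Replace the coordinate $y_1$ by $\int_0^{y_1}J$. This gives a volume-preserving embedding $\Theta:\mathbb T\times D_{r_0}\to\Omega$ that is affine over each of the two intervals.

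Let $\pi(y)$ be the fraction of $z\in[0,\frac14]$ with $B(\Theta(z,y))=0$, and let $q(y)=\int_{\mathbb T}|B\circ\Theta|^2dz$. Arbitrarily near $0$ there is a Lebesgue point $y_0$ of both $\pi$ and $q$ with $\pi(y_0)<\kappa$. Take $\chi_0\in C_c^\infty(D_1)$ equal to $1$ on $D_{1/2}$, and put
$$\chi(y)=\frac1N\sum_{j=N+1}^{2N}\chi_0(2^j(y-y_0)).$$
The $\dot H^{n/2}$ product of the summands with indices $j$ and $k$ is $O(2^{-n|j-k|})$. Their gradients are supported in essentially disjoint annuli. Hence, as $N\to\infty$,
$$\|\chi\|_{H^{n/2}}^2=O(1/N),\qquad\|\chi\|_{H^{s,p_0}}\to0,\qquad\int_{\operatorname{supp}\chi}(1+|\nabla\chi|^2)\,q=O(1/N).$$

The field $\Theta_*(\chi\,\partial_z)$ is divergence free. It has zero mean because $\Gamma$ is contractible, and its $\star$-norm tends to $0$. Its flow is $(z,y)\mapsto(z+t\chi(y),y)$. For $t\le\frac12$ this flow changes $B$ by $O(N^{-1/2})$ in $L^2$.

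Fix $N$ large, and let $B'$ be the field at time $\frac12$. Since $\chi=1$ near $y_0$, a thin cylinder about $\Theta([\frac12,\frac34]\times\{y_0\})$ has the required property.

**Step 2: choosing a line.** Only countably many directions $\mathbf e$ have $|\{B'\ne0,\ B'\parallel\mathbf e\}|>0$. Tilt the cylinder slightly so that its direction $\mathbf e$ is not one of them. From now on $(z,y)\in\mathbb R\times\mathbb R^n$ are Cartesian coordinates with $z$ along $\mathbf e$, and $B'_\perp$ is the $y$-component of $B'$.

By the theorems of Fubini and Lebesgue, we can choose the origin and a fibre $[0,\ell]\times\{0\}$ of the cylinder with two properties:

- $0$ is a Lebesgue point of the map $y\mapsto B'(\cdot,y)\in L^2(0,\ell)$, with value $\beta$;
- $\beta_\perp\ne0$ on a set of length greater than $(1-\kappa)\ell$.

Vitali's covering theorem gives finitely many disjoint compact intervals $I_i\subset(0,\ell)$, of total length at least $(1-2\kappa)\ell$, and vectors $\beta_i\in\mathbb R^n\setminus\{0\}$ with
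$$\int_{I_i}|\beta_\perp-\beta_i|^2<\kappa\,|I_i|\,|\beta_i|^2.\tag{12}$$

We work on each $I_i$ separately. Take $\zeta\in C_c^\infty(\operatorname{int}I_i;[0,1])$ equal to $1$ near a compact subinterval $I_i'$ of length $(1-\kappa)|I_i|$. Let $r>0$ be small and put $\Lambda=\log(1/r)$. Put $Y=(y-y_i)/r$, where the centre $y_i\in D_r$ is chosen in Step 5.

Everything below takes place in the tube $\mathcal T_i=\{z\in I_i,\ |Y|<2\}$, on which $\int|B'|^2=O(r^n)$. The symbols $O$ and $o$ refer to $r\to0$, uniformly in $y_i$ and $a\in[0,M]$.

**Step 3: amplification.** Take a divergence-free $V\in C_c^\infty(D_1;\mathbb R^n)$ equal to $(Y_1,-Y_2,0,\dots,0)$ near $0$, and let $h_t$ be its flow. A set of measure at least $ce^{-t}$ stays in the linear region up to time $t$, and $|\nabla h_t|\ge e^t$ on it. Hence
$$\|\nabla h_t\|_{L^2(D_1)}^2\ge ce^t.$$
So the first time $T$ at which $r^n\|\nabla h_T\|_{L^2(D_1)}^2=\Lambda^{-2}$ satisfies $T=O(\Lambda)$.

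Put $k(Y)=\sup_{t\le T}|\nabla h_t(Y)|$. Since $k^2\le C+C\int_0^T|\nabla h_t|^2dt$,
$$r^n\int_{D_2}k^2\,dY=O(1/\Lambda).\tag{13}$$

Some entry of $\nabla h_T$ carries at least $1/n$ of its $L^2$ norm. After conjugating $V$ by an orthogonal matrix, there is therefore a unit vector $\nu$ with
$$\|\nu\cdot\nabla h_T\beta_i\|_{L^2(D_1)}\ge n^{-1}|\beta_i|\,\|\nabla h_T\|_{L^2(D_1)}.$$
Define $\alpha>0$ by the first of the following relations; the second then follows:
$$\alpha^2r^n\|\nu\cdot\nabla h_T\beta_i\|^2_{L^2(D_1)}=\frac1\ell,\qquad\alpha^2\le\frac{n^2\Lambda^2}{\ell|\beta_i|^2}.\tag{14}$$

Let $\Psi^1_t$ be the flow of $v^1=(0,\,r\zeta(z)V(Y))$. It maps $(z,Y)$ to $(z,h_{t\zeta(z)}(Y))$. In the variables $(z,y)$, for $t\le T$,
$$\nabla\Psi^1_t=\operatorname{diag}(1,\nabla h_{t\zeta})+O(r\Lambda).$$

**Step 4: shear.** Take $F\in C_c^\infty(D_2;\mathbb R^n)$ such that $\phi:=\operatorname{div}F$ equals $\nu\cdot Y$ on $D_1$. Let $\Psi^2_t$ be the flow of the divergence-free field
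$$v^2=\big(r\zeta(z)\phi(Y),\ -r^2\zeta'(z)F(Y)\big).$$
In the variables $(z,Y)$ this is $r$ times a fixed smooth field. Its flow is thus $\mathrm{id}+rt(\zeta\phi,-\zeta'F)+O(r^2t^2)$ in $C^1$. Returning to $(z,y)$, for $t=O(\Lambda)$ we get
$$\nabla\Psi^2_t=I+t\zeta\,\mathbf e\otimes(0,\nabla\phi(Y))+O(r\Lambda^2).$$
Consequently $\Psi=\Psi^2_{a\alpha}\circ\Psi^1_T$ satisfies, on $\mathcal T_i$,
$$\nabla\Psi\,B'=a\alpha\,\zeta\,1_{D_1}(Y)\,\big(\nu\cdot\nabla h_{T\zeta}(Y)B'_\perp\big)\,\mathbf e+O\big((\Lambda+k(Y))|B'|\big).\tag{15}$$

The fields $Tv^1$ and $\alpha v^2$ are divergence free and compactly supported in a contractible cylinder, so they lie in $\mathcal V$. Their $j$-th derivatives are $O(\Lambda r^{1-j})$ on a set of measure $O(r^n)$. By interpolation, their $\star$-norms are
$$O\big(\Lambda r^{1-\gamma+n/2}+\Lambda r^{1-s+n/p_0}\big)=o(1).$$
This is where $\gamma<(d+1)/2$ is used.

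**Step 5: choice of centre and conclusion.** Let $w(z,Y)\ge0$ be supported in $|Y|\le2$, and let $b(z,y)\ge0$. The mean over $y_i\in D_r$ of $\int_{\mathcal T_i}wb$ is at most
$$\int_{I_i}r^n\|w(z,\cdot)\|_1\,\frac1{|D_r|}\int_{D_{3r}}b(z,y)\,dy\,dz.$$
By (12), (13), (14) and Chebyshev's inequality, for small $r$ some $y_i$ satisfies both
$$\int_{\mathcal T_i}k^2|B'|^2=O(1/\Lambda),\qquad\alpha^2\int_{\mathcal T_i}1_{D_1}(Y)\,|\nabla h_{T\zeta}|^2\,|B'_\perp-\beta_i|^2\le C_d\,\kappa\frac{|I_i|}\ell.$$

The first bound gives $\|(\Psi^1_t)_*B'-B'\|_2=o(1)$ uniformly for $t\le T$. It also shows that the remainder in (15) is $o(1)$ in $L^2$.

In the main term of (15), replace $B'_\perp$ by $\beta_i$ and then restrict to $z\in I_i'$. By the second bound and (14), the squared $L^2$ error is at most $C_dM^2\kappa|I_i|/\ell$.

For $z\in I_i'$ and $|Y|<1$, the map $\Psi$ sends $(z,Y)$ to $(z+ra\alpha\,\nu\cdot h_T(Y),\,h_T(Y))$. The shift in $z$ is $o(1)$. Define
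$$f_i(y)=\alpha\,\big(1_{D_1}\,\nu\cdot\nabla h_T\beta_i\big)(h_T^{-1}(Y)).$$
Then $\int f_i^2\,dy=1/\ell$, and
$$\|\Psi_*B'-B'-af_i\mathbf e\|_{L^2(\mathcal T_i)}^2\le C_dM^2\kappa|I_i|/\ell+o(1).$$

Set $f=f_i(y)$ for $z\in I_i$. For the other $z\in[0,\ell]$ set $f=(\ell|D_r|)^{-1/2}1_{D_r}(y)$, and set $f=0$ elsewhere. Then $\|f\|_2=1$.

To check (11), integrate $f^2\partial_zg$ in $z$ over each of the finitely many intervals on which $f$ does not depend on $z$. At the endpoints replace $g(z,y)$ by $g(z,0)$. The sum telescopes to $(g(\ell,0)-g(0,0))/\ell$, with error $O(r^{1/2})\|g\|_{C^{1/2}}$. The fibre is as close to $L$ as we wish, so $W=f\mathbf e$ is an $\eta$-string along $L$.

Let $P_\theta$ be a smooth concatenation of the flow from Step 1 and the unit-time flow of $\sum_iTv^1_i$. Let $S_a$ be the flow of $\sum_i\alpha_iv^2_i$. Then
$$\|(S_a\circ P_1)_*B-B'-aW\|_2^2\le C_dM^2\kappa+o(1).$$
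Taking $\kappa$ small, then $N$ large, then $r$ small gives (a) and (b). ∎

**Proposition 4.3.** Let $d$, $\gamma$ and $B_0$ be as in Theorem 2, and let $X$ be a motion. Let $J\Subset(0,\infty)$ be an open interval. Take finitely many segments $L_k$ and functions $0\le a_k\in C_c^\infty(J)$, and put $m=\sum a_k^2$.

For every $\eta>0$ there is a motion $\tilde X$, equal to $X$ outside $J$, such that each of the following is at most $\eta$ at every time:
$$|\{\tilde B\ne B\}|,\qquad\|\tilde u-u\|_\gamma,\qquad\Big[\tilde{\mathcal R}-\mathcal R-\sum a_k^2\Sigma_{L_k}\Big],$$
$$\big|\|\tilde B-B\|_2^2-m\big|,\qquad\big|\|\tilde B\|_2^2-\|B\|_2^2-m\big|.$$

*Proof.* Fix a small $\eta_1>0$. Cover the supports of the $a_k$ by finitely many open intervals $J_j\subset J$, with points $t_j\in J_j$, such that $Z_j(t)=X_t\circ X_{t_j}^{-1}$ is $\eta_1$-close to the identity in $C^2$ for $t\in J_j$. Take $\theta_j,\tilde\theta_j\in C_c^\infty(J_j;[0,1])$ such that $\sum\theta_j^2=1$ on those supports and $\tilde\theta_j=1$ near $\operatorname{supp}\theta_j$.

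Since $d\ge3$, almost every translate of a segment misses a given smooth arc. So there are translates $L_{kj}$ of $L_k$, with $[\Sigma_{L_{kj}}-\Sigma_{L_k}]\le\eta_1$, for which the arcs $X_{t_j}^{-1}(L_{kj})$ are pairwise disjoint.

By general position, these arcs can be joined to distinct points of $\operatorname{supp}B_0$ so that the resulting connected compact sets remain pairwise disjoint. Let $\Omega_{kj}$ be pairwise disjoint connected open neighbourhoods of these sets.

Apply Lemma 4.2 to $B(t_j)$, $L_{kj}$ and $X_{t_j}(\Omega_{kj})$. Use $M\ge\max_k\|a_k\|_\infty$ and a tolerance $\eta_2\le\eta_1$. Define
$$\Psi_{kj}(t)=S^{kj}_{a_k(t)\theta_j(t)}\circ P^{kj}_{\tilde\theta_j(t)},\qquad\tilde X_t=X_t\circ\prod_{k,j}\big(X_{t_j}^{-1}\circ\Psi_{kj}(t)\circ X_{t_j}\big).$$
The factors have disjoint supports. If $v_{kj}$ is the velocity of $\Psi_{kj}$, then
$$\tilde u-u=\sum(Z_j)_*v_{kj},\qquad w:=\tilde B-B=\sum(Z_j)_*w_{kj},\qquad\|w_{kj}-a_k\theta_jW_{kj}\|_2\le\eta_2.$$
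The summands of $w$ have disjoint supports. Push-forward by $Z_j$ preserves the mean of a divergence-free field, so $\tilde X$ is a motion.

As $\eta_2\to0$, both $\|\tilde u-u\|_\star$ and $|\{w\ne0\}|$ tend to $0$ uniformly in $t$. So does $\||B||w|\|_1$, because $B(\bar J)$ is compact in $L^2$. In view of (10), it remains to examine $w\otimes w$.

Write $Z=Z_j$ and $W=W_{kj}=f\mathbf e$. Then $\|Z_*W\|_2=1+O(\eta_1)$, and
$$\int Z_*W\otimes Z_*W:\nabla\varphi=\int f^2\,\partial_{\mathbf e}\big(\partial_{\mathbf e}Z\cdot\varphi\circ Z\big)-\int f^2\,\partial_{\mathbf e}^2Z\cdot\varphi\circ Z.$$
By (8) and (11),
$$[Z_*W\otimes Z_*W-\Sigma_{L_k}]\le C\eta_1^{1/2}/|L_k|.$$
Multiply by $a_k^2\theta_j^2$ and sum. Choosing $\eta_1$ small and then $\eta_2$ small proves the proposition. ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Fix $b>0$, and take the motion of Proposition 3.1 with a small $\delta$. Choose $t_1>0$ such that $\|B(t)-B_0\|_2\le\delta$ on $(0,t_1]$.

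Let $L_1$ and $L_2$ be the two halves of a coordinate circle, so that $\Sigma_{L_1}+\Sigma_{L_2}=0$. Apply Proposition 4.3 with $J\Subset(0,t_1)$, $\eta=\delta$, and $a_1=a_2$ chosen so that $m=2a_1^2$ has maximum $b$. Call the result $(B^0,u^0)$. Its residual satisfies $[\mathcal R^0]\le\mu$ for some continuous function $0<\mu(t)\le4\delta$ with $\mu(0+)=0$.

We construct motions $(B^q,u^q)$ such that, for all $t>0$,
$$[\mathcal R^q]\le4^{-q}\mu,\qquad\|B^{q+1}-B^q\|_2^2\le C_d4^{-q}\mu,$$
$$\|u^{q+1}-u^q\|_\gamma+|\{B^{q+1}\ne B^q\}|\le2^{-q}\delta e^{-t}.\tag{16}$$

Suppose the $q$-th motion is given. Its residual is continuous in time. Apply Lemma 4.1 to $-\mathcal R^q(t)$ for each $t$. We obtain a locally finite cover of $(0,\infty)$ by open intervals $J_i\Subset(0,\infty)$, with overlap at most two, and finite families $(m_{ik},L_{ik})_k$, such that on $J_i$
$$\Big[\mathcal R^q(t)+\sum_km_{ik}\Sigma_{L_{ik}}\Big]\le4^{-q-2}\mu(t),\qquad\sum_km_{ik}\le C_d4^{-q}\mu(t).$$
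Take $0\le\theta_i\in C_c^\infty(J_i)$ with $\sum\theta_i^2=1$. For $i=1,2,\dots$ in turn, apply Proposition 4.3 on $J_i$ with $a_k=\theta_i\sqrt{m_{ik}}$ and a sufficiently small tolerance. Each compact time interval is modified only finitely often. The result is therefore a motion, and it satisfies (16).

By (16), $B^q$ converges in $L^2$ uniformly in time, and $u^q$ converges in $L^2(0,\infty;H^\gamma)$. The limit $(B,u)$ solves (1). Since $\mu(0+)=0$, we have $B\in C([0,\infty);L^2)$ and $B(0)=B_0$.

The energy of the limit differs from that of $(B^0,u^0)$ by a quantity that tends to $0$ with $\delta$, uniformly in $t$. So for small $\delta$ we have
$$\mathcal E(t)\le E_0+m(t)+b/4\quad\text{for all }t,$$
and, for $t\le t_1$,
$$\mathcal E(t)\ge E_0+m(t)-b/4,\qquad\|B(t)-B_0\|_2^2\le2b.$$
Thus $\mathcal E$ attains its supremum at some $t_*\in(0,t_1)$, and $\mathcal E(t_*)-E_0\in[3b/4,5b/4]$. The values $b=2^{-j}\varepsilon$, $j\ge1$, give distinct solutions. ∎

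**Proof of Corollary 3.** Nonzero trigonometric polynomials are dense in $\mathcal H$, and they vanish only on null sets. Let $B_0$ be one of them, and take the solution just constructed.

By (16) and the Borel–Cantelli lemma, $B(t_1)\ne0$ a.e. Also $\mathcal E(t_1)\le\mathcal E(t_*)-b/2$. After time $t_1$, continue with any of the infinitely many solutions that Theorem 2 provides for the datum $B(t_1)$ and $\varepsilon=b/2$.

Each of the resulting solutions has $\mathcal E(t)\le\mathcal E(t_*)$ for $t\ge t_*$. Shifted in time, they are admissible solutions with datum $B(t_*)$. Finally $\|B(t_*)-B_0\|_2^2\le2b$, and $b$ is arbitrary. ∎

## 6. The Darcy law: proof of Theorem 4

Let $\gamma=0$ and $d\ge3$, and write $w=(B,u)\in\mathbb R^{2d}$. A *relaxed solution* consists of:

- a pair $w$ with the regularity and initial value of a weak solution;
- a measurable family of symmetric $2d\times2d$ matrix measures $M_t\ge w\otimes w\,dx$.

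The blocks of $M$ are required to satisfy
$$\partial_tB+\operatorname{div}(M^{Bu}-M^{uB})=0,\qquad u=\mathbb P\operatorname{div}M^{BB},\tag{17}$$
and
$$\bar{\mathcal E}(t):=\int\operatorname{tr}M_t^{BB}+2\int_0^t\!\!\int\operatorname{tr}M^{uu}\le E_0\quad\text{for a.e. }t.$$
The set of relaxed solutions is closed under countable convex combinations.

**Step 1: existence of relaxed solutions.** Apply Proposition 3.1 with $\delta\to0$. The derivatives $\partial_tB_\delta$ are bounded in $L^2_tW^{-1,1}_x$. Along a subsequence, $B_\delta$ converges in $C_w$, $u_\delta$ converges weakly in $L^2$, and $w_\delta\otimes w_\delta$ converges to a space-time measure $M\ge w\otimes w$.

The time marginal of $\operatorname{tr}M^{BB}$ has bounded density. By positivity, $M^{Bu}$ then charges no null set of times. Discarding the part of $M^{uu}$ that is singular in time leaves a relaxed solution.

**Step 2: a dichotomy.** Let $T_*\in[0,\infty]$ be the infimum of those $t'$ for which some relaxed solution has $\operatorname{ess\,sup}_{t>t'}\bar{\mathcal E}<E_0$.

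Every relaxed solution has $M_t^{BB}=B\otimes B$ for a.e. $t<T_*$. Otherwise, pick $t'<T_*$ at which this equality fails and $\bar{\mathcal E}(t')\le E_0$. Restart at $t'$ with a relaxed solution for the datum $B(t')$. For a.e. $t>t'$ the concatenation satisfies
$$\bar{\mathcal E}(t)\le E_0-\int\operatorname{tr}\big(M^{BB}_{t'}-B(t')\otimes B(t')\big)<E_0,$$
which contradicts the definition of $T_*$.

By positivity, also $M^{Bu}=B\otimes u$ for a.e. $t<T_*$. So every relaxed solution solves (1) on $(0,T_*)$. If $T_*=\infty$, we are done.

If $T_*<\infty$, take relaxed solutions corresponding to times $t'_j\downarrow T_*$, and average them with weights $2^{-j}$. On $J=(T_*,\infty)$ the average satisfies $\bar{\mathcal E}\le E_0-2g$ a.e., for some continuous nondecreasing $g>0$. We keep this relaxed solution on $[0,T_*]$ and modify it on $J$.

Call an error *negligible* if it can be made smaller than any prescribed positive continuous function of $t\in J$.

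**Step 3: smoothing.** We use the following repair procedure. Suppose that smooth $(w,M)$ satisfy (17) up to divergence-free, mean-zero errors that are negligible in $H^{-1}$. Suppose also that $M-w\otimes w$ is a smooth nonnegative matrix field plus an error negligible in $L^1$.

A divergence-free, mean-zero field $f$ satisfies
$$f=\operatorname{div}\big(\nabla\Delta^{-1}f\pm(\nabla\Delta^{-1}f)^T\big).$$
So the errors in (17) can be absorbed into $M$. Next add $\varrho I$ to $M$, where $\varrho(t,x)$ is smooth and strictly dominates the pointwise matrix errors. This does not affect (17). Thus a change of $M$ that is negligible in $L^1$ makes (17) exact and $M-w\otimes w$ positive definite.

Take a locally finite partition of unity $\chi_j\in C_c^\infty(J)$ and sufficiently fine space-time mollifications $(w_j,M_j)$ of $(w,M)$. Consider $\sum\chi_j(w_j,M_j)$. It satisfies the matrix inequality by Jensen's inequality. The only error in (17) is $\sum\chi_j'(B_j-B)$. This is negligible in $H^{-1}$ because $B\in C_tH^{-1}$, so we can repair.

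The mollified densities $\int\operatorname{tr}M_j^{uu}$ converge in $L^1_{\rm loc}(J)$. The functions $g$ and $\int_0^t\!\int\operatorname{tr}M^{uu}$ are continuous. Hence we may arrange that $\bar{\mathcal E}\le E_0-g$ on $J$. The change in $B$ is negligible in $H^{-1}$.

**Step 4: removing the defect.** Now $(w,M)$ is smooth on $J\times\mathbb T^d$, and $A=M-w\otimes w$ is positive definite.

Every positive definite matrix lies in the interior of a cone spanned by finitely many matrices $\zeta\otimes\zeta$ with $\zeta\in\mathbb Q^{2d}$. A partition of unity therefore gives a locally finite decomposition, as in Nash's embedding construction:
$$A=\sum_ja_j^2\,\zeta_j\otimes\zeta_j,\qquad a_j\in C_c^\infty(J\times\mathbb T^d).$$

Consider one term, with $\zeta=(\zeta^1,\zeta^2)$. Since $d\ge3$, some $k\in\mathbb Z^d\setminus\{0\}$ is orthogonal to both $\zeta^1$ and $\zeta^2$. Take a smooth 1-periodic $F$ such that $f=F'$ has $\int_0^1f^2=1$ and $\int_0^1|f|$ is as small as we wish. For a large integer $\lambda$, write $f_\lambda=f(\lambda k\cdot x)$.

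Add to the two components of $w$ the divergence-free, mean-zero fields
$$\operatorname{div}\Big(\frac{a\,F(\lambda k\cdot x)}{\lambda|k|^2}\,(\zeta^i\otimes k-k\otimes\zeta^i)\Big)=af_\lambda\zeta^i+O(1/\lambda),\qquad i=1,2.$$
Add $a^2(f_\lambda^2-1)\,\zeta\otimes\zeta$ to $M$.

The added fields and their time derivatives are $O(1/\lambda)$ in $H^{-1}$. So is
$$\operatorname{div}\big(a^2(f_\lambda^2-1)\,\zeta^i\otimes\zeta^l\big)=(f_\lambda^2-1)(\zeta^l\cdot\nabla a^2)\,\zeta^i.$$
The integral $\int M$ changes by $O(1/\lambda)$. The new defect is
$$A-a^2\zeta\otimes\zeta-af_\lambda(w\otimes\zeta+\zeta\otimes w)+O(1/\lambda).$$
Its third term, and the change in $w$, are small in $L^1$.

Treat all the terms in turn, each time choosing first $f$ and then $\lambda$, and repair at the end. We obtain a smooth solution $(w',M')$ of (17) with positive definite defect $A'$, for which
$$\|A'\|_1,\qquad\Big|\int(M'-M)\Big|,\qquad\|w'-w\|_1$$
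are negligible. Since $w$ is smooth, it follows that $\|w'-w\|_2^2=\int\operatorname{tr}A$ up to a negligible error.

**Step 5: the limit.** Iterate Step 4 with tolerances $4^{-q}\eta(t)$, $q\ge1$, where
$$\eta(t)=\tfrac13\,g(t)\,e^{-t}\min(1,t-T_*).$$
The fields converge in $C_{\rm loc}(J;L^2)$ and the defects tend to $0$ in $L^1$. So the limit solves (1) on $J$. Because $\eta(t)+2\int_{T_*}^t\eta\le g(t)$, the limit satisfies $\mathcal E\le E_0$ on $J$.

As $t\downarrow T_*$, the total change made to $B$ is bounded in $L^2$ and tends to $0$ in distributions. The limit therefore joins weakly continuously to the solution on $[0,T_*]$, and we obtain a weak solution on $[0,\infty)$. Weak lower semicontinuity extends the energy inequality to every $t$. ∎
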